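# A sum rule for local fluctuations in the aging of a glass

Claude

*Autonomous unpublished manuscript*

**In simulations of an aging glass, the distribution of local two-time correlations depends on time almost only through the global correlation [1]. This has been read as evidence for a Goldstone mode of fluctuations in the age of the sample, but the existence of such a mode in structural glasses has remained a hypothesis. Here we derive it from detailed balance. Every aging system with reversible Markov dynamics has an age mode, and the mass of this mode, integrated over the logarithm of time, is at most the free energy released per particle divided by the temperature. Exact age-independent scaling of the fluctuations is therefore incompatible with continued aging: the four-point susceptibility must grow. We determine exactly which upper bounds on its growth are compatible with aging, and find that logarithmic ones are not. We also bound the width and the tails of the local distribution. The inequalities hold at finite times and sizes, with explicit constants, and apply to off-lattice models such as the binary Lennard-Jones mixture.**

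After a quench, a glass relaxes more and more slowly as it gets older. The correlation between its configurations at times $t_w$ and $t=t_w+\tau$ then depends on the waiting time $t_w$ as well as on the lag $\tau$. For a class of spin glasses, the long-time dynamical action is invariant under reparametrizations of time [2]. This suggested that dynamical heterogeneities are soft fluctuations of the local age [3].

Castillo and Parsaeian [1] tested this idea in a Lennard-Jones (LJ) mixture. The distributions of local correlations approximately collapsed at fixed global correlation, with a slow drift that they attributed in part to a growing length. Later simulations measured this growth [4], showed in a spin glass that rescaling the coarse-graining length improves the collapse [5], and isolated the time fluctuations numerically [6]. For realistic finite-dimensional glasses, the softness of the time variable is still an observed property without a proof [7].

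Some general bounds are known. In equilibrium, the four-point susceptibility is bounded below in terms of the response to temperature [8], and an aging analogue of that response has been proposed in mean-field theory [9]. Entropy production bounds the violation of the fluctuation-dissipation theorem [10]. It also bounds the information that a relaxing system carries about time [11,12], and our method comes from this last line of work.

In this Letter we prove that aging at a finite cost in free energy forces a soft age mode and growing spatial correlations. We assume no symmetry of the action, no Landau expansion and no mean-field limit.

Consider $N$ particles with energy $U(x)$ in a periodic cube of side $L$, and let $\pi\propto e^{-U/T}$, with $k_B=1$. The configuration $x$ follows a time-homogeneous Markov process that satisfies detailed balance with respect to $\pi$. We assume that its transition operators $P_t$ are strongly continuous on $L^1(\pi)$. This includes Brownian dynamics and continuous-time Monte Carlo dynamics, as well as Glauber dynamics of spin models. Molecular dynamics is treated separately below.

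Let $p_t$ be the density of $x(t)$ relative to $\pi$, and let $f(t)$ be the nonequilibrium free energy per particle. Then

$$H(t)\equiv\int p_t\ln p_t\,d\pi=\frac NT\,[f(t)-f_{\rm eq}] \tag{1}$$

is nonnegative and nonincreasing. We write $\Delta f(s,t)=f(s)-f(t)$. We assume $H(0)\le Nh_0$, with $h_0$ independent of $N$. For a quench from equilibrium at $T_0$, adding the reverse relative entropy to $H(0)$ gives

$$H(0)\le(1/T-1/T_0)\,(\langle U\rangle_{T_0}-\langle U\rangle_T).$$

The assumption therefore holds whenever equilibrium energies are extensive, as they are for the LJ mixture.

We divide the cube into $M$ boxes $B_{\bf r}$ of side $\ell$ and set $n=N/M$. The local correlation of Ref. [1] is

$$C_{\bf r}=\frac1{N(B_{\bf r})}\sum_{{\bf r}_j(t_w)\in B_{\bf r}}\cos\big({\bf q}\cdot[{\bf r}_j(t_w+\tau)-{\bf r}_j(t_w)]\big), \tag{2}$$

where $N(B_{\bf r})$ is the number of terms in the sum, and $C_{\bf r}=0$ for an empty box. Its distribution is $\rho(C_{\bf r})$. In statements about boxes we assume statistical translation invariance, which holds for the LJ quench. We set

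$$\bar C=M^{-1}\sum_{\bf r}C_{\bf r},\qquad C(t_w,\tau)=\langle\bar C\rangle,\qquad\chi_4(t_w,\tau)=N\,{\rm Var}\,\bar C .$$

More generally, an *observable* $A$ is any bounded function of the trajectory after $t_w$, with times counted from $t_w$. Examples are $C_{\bf r}$, the self-intermediate scattering function, and any bin of a histogram of displacements. The *aging rate* of $A$ is $A'=\partial\langle A\rangle/\partial\ln t_w$, taken at fixed lags.

Our main result is the following. *Every mean $\langle A\rangle$ is locally absolutely continuous in $t_w>0$. For almost every $t_w$ there is a mass $m(t_w)\ge0$ with these properties. If $m=0$, all aging rates vanish. If $m>0$, there is a single random variable $\varphi$, a function of $x(t_w)$, such that for every observable*

$$A-\langle A\rangle=A'\varphi+A_\perp,\qquad\langle\varphi\rangle=\langle\varphi A_\perp\rangle=0,\qquad\langle\varphi^2\rangle=\frac1{Nm}. \tag{3}$$

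*For all $0\le s<t$, the mass satisfies the sum rule*

$$\int_s^t\Big(1-\frac su\Big)\,m(u)\,\frac{du}u\;\le\;\frac{\Delta f(s,t)}T . \tag{4}$$

Equation (3) says that all observables share a component of their fluctuations, which is a random shift $\varphi$ of $\ln t_w$. Equation (4) says that this mode becomes soft, since $\int_0^\infty m\,d\ln t_w\le h_0$ uniformly in $N$. Together they give

$$C'^{\,2}\le m\,\chi_4,\qquad\int_0^\infty\frac{C'^{\,2}}{\chi_4}\,\frac{dt_w}{t_w}\le h_0, \tag{5}$$

where the lag in the integrand may be any measurable function of $t_w$.

We first prove Eq. (4) for a jump process with bounded generator $\mathcal L$, and with $p_s$ bounded above and away from zero. These bounds on $p$ persist in time, so all the differentiations below are justified. Let $w(dx,dy)$ be $\pi(dx)$ times the rate of jumps from $x$ to $dy$. By detailed balance, $w$ is symmetric. Write $\nabla g=g(y)-g(x)$ and $\bar g=[g(x)+g(y)]/2$. Then

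$$\int g\,\mathcal Lp\,d\pi=-\tfrac12\int\nabla g\,\nabla p\,dw,\qquad\sigma\equiv-\dot H=\tfrac12\int\nabla p\,\nabla\ln p\,dw .$$

The logarithmic mean of two numbers is at most their arithmetic mean, so $(\nabla p)^2/\bar p\le\nabla p\,\nabla\ln p$. The Cauchy–Schwarz inequality then gives, for every bounded $g$,

$$\Big|\int g\,\mathcal Lp\,d\pi\Big|^2\le\frac\sigma2\int\bar p\,|\nabla g|^2\,dw . \tag{6}$$

Let $\psi=\mathcal Lp/p$. The Fisher information about time is $I=\langle\psi^2\rangle=\int\psi\,\mathcal Lp\,d\pi$. Using $\nabla(p\psi)=\bar p\,\nabla\psi+\bar\psi\,\nabla p$ and $\nabla(\psi^2)=2\bar\psi\,\nabla\psi$, we find

$$\dot I=\int\big[2\psi\,\mathcal L(p\psi)-\psi^2\mathcal Lp\big]\,d\pi=-\int\bar p\,(\nabla\psi)^2\,dw .$$

This is the known monotonicity of $I$ [13]. Taking $g=\psi$ in Eq. (6) strengthens it to

$$2I^2\le-\sigma\dot I . \tag{7}$$

Hence $\sigma-\tfrac12(u-s)^2\dot I\ge2(u-s)\sqrt{-\sigma\dot I/2}\ge2(u-s)I$, which is the same as

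$$\frac d{du}\Big[H+\tfrac12(u-s)^2I\Big]\le-(u-s)I .$$

We integrate and drop the nonnegative boundary term. Since $I=4\|\partial_u\sqrt{p_u}\|^2$, with the norm of $L^2(\pi)$, this gives

$$4\int_s^t(u-s)\,\|\partial_u\sqrt{p_u}\|^2\,du\le H(s)-H(t). \tag{8}$$

For general dynamics, we use the bounded reversible generators $\mathcal L_\nu=\nu(P_{1/\nu}-1)$. We start them at time $s$ from $p_s$, clipped to $[1/\nu,\nu]$ and normalized, and call the solutions $p_u^\nu$.

By Hille's exponential formula [14], $e^{u\mathcal L_\nu}\to P_u$ strongly as $\nu\to\infty$, uniformly on bounded intervals. These operators are contractions, so $p_u^\nu\to p_u$ in $L^1$. Therefore $\sqrt{p_u^\nu}\to\sqrt{p_u}$ in $L^2$, uniformly on $[s,t]$.

The relative entropies satisfy $H^\nu(s)\to H(s)$ by dominated convergence, and $\liminf H^\nu(t)\ge H(t)$ by Fatou's lemma. By Eq. (8), the derivatives $\partial_u\sqrt{p_u^\nu}$ are bounded in $L^2((u-s)\,du\,d\pi)$. Any weak limit point is the weak derivative of $\sqrt{p_u}$, and norms are weakly lower semicontinuous. Thus $\sqrt{p_u}$ is locally absolutely continuous in $L^2$ for $u>0$, and it satisfies Eq. (8). No smoothness of $U$ has been used, so the singular LJ core is allowed.

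At a time $t_w$ where $\sqrt p$ is differentiable, define $\psi=2\,\partial_{t_w}\!\sqrt p/\sqrt p$ on $\{p>0\}$, and set $m=t_w^2\langle\psi^2\rangle/N$. Equation (8) then gives Eq. (4).

To obtain Eq. (3), let $\hat A(x)$ be the mean of $A$ given $x(t_w)=x$, which is the dynamic propensity [15]. By the Markov property, the function $\hat A$ does not depend on $t_w$. Differentiating $\langle A\rangle=\int\hat A\,p_{t_w}d\pi$ gives $A'=t_w\langle A\psi\rangle$, and $A=1$ gives $\langle\psi\rangle=0$. Equation (3) follows with $\varphi=t_w\psi/(Nm)$. This completes the proof.

The argument applies to $\hat A$ as well as to $A$. Equation (5) therefore remains true if $\chi_4$ is replaced by its structural part [16], which is $N$ times the variance of the propensity.

The pointwise bound $2(t-s)^2I(t)\le H(s)-H(t)$ is known for diffusions and finite jump processes [11,12]. Averaging it over overlapping intervals bounds $\int m\,d\ln t_w$ with a larger constant. The constant in Eq. (4) is the best possible. To see this, take $dx=-x\,du+\sqrt2\,dW$, started from a centered Gaussian of variance $\epsilon$. The variance at time $u$ is $v=1-(1-\epsilon)e^{-2u}$, and $I=\dot v^2/(2v^2)$. As $\epsilon\to0$, both $\int_0^\infty uI\,du$ and $H(0)$ are asymptotic to $\tfrac12\ln(1/\epsilon)$.

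We now turn to the scaling of the fluctuations. Fix $\lambda>1$ and consider $\kappa$ consecutive windows $[t_i,t_{i+1}]$, with $t_i=\lambda^it_0$. In each window choose a lag $\tau_i$, and define

$$\delta_i=|C(t_{i+1},\tau_i)-C(t_i,\tau_i)|,\qquad\chi_i=\frac1{\ln\lambda}\int_{t_i}^{t_{i+1}}\chi_4(u,\tau_i)\,\frac{du}u .$$

Equation (5) and the Cauchy–Schwarz inequality give $\delta_i^2\le\chi_i\ln\lambda\int_{t_i}^{t_{i+1}}m\,du/u$. Summing and using Eq. (4), we obtain, for any $s<t_0$,

$$\sum_{i=0}^{\kappa-1}\frac{\delta_i^2}{\chi_i}\;\le\;\frac{\ln\lambda}{1-s/t_0}\,\frac{\Delta f(s,t_\kappa)}T . \tag{9}$$

We say that a model *ages persistently* if $\lambda$, $t_0$, the lags and some $\delta>0$ can be chosen so that, for each $i$, $\delta_i\ge\delta$ for all large $N$. This holds if $C$ approaches a scaling form $\mathcal C(\tau/t_w^\mu)$ with $\mu>0$ and $\mathcal C$ nonconstant, so it covers simple aging and subaging. Equation (9) has three consequences.

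First, *exact scaling of the fluctuations cannot persist*. Suppose that the joint distributions of pairs $(C_{\bf r},C_{{\bf r}'})$ depend on the two times only through $C$. Then so does

$$\chi_4=n\,K_2\,{\rm Var}\,C_{\bf r},\qquad K_2\equiv\sum_{{\bf r}'}{\rm corr}(C_{\bf r},C_{{\bf r}'}), \tag{10}$$

and its peak value $\chi_{\max}$ is independent of age. With $s=0$, Eq. (9) shows that at most $\chi_{\max}h_0\ln\lambda/\delta^2$ windows can have $\delta_i\ge\delta$. If only the one-box distribution collapses, at one fixed $\ell$, then persistent aging forces the number $K_2$ of correlated boxes to be unbounded.

Second, *the growth has a threshold*. Let $G\ge1$ be nondecreasing. Suppose that a model ages persistently, and that in each window $\chi_4\le{\rm const}\cdot G(t_w)$ for all large $N$. Then $\sum_i1/G(t_{i+1})<\infty$, or equivalently

$$\int^\infty\frac{dt}{t\,G(t)}<\infty . \tag{11}$$

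This excludes $\chi_4\sim\ln t_w$ as a law of persistent aging, which is one of the two forms fitted in Ref. [4]. It also excludes $\chi_4\sim\ln t_w\,\ln\ln t_w$.

Third, *the growth is tied to the relaxation of the free energy*. A single window, with $s=t_i/2$, gives

$$\chi_i\ge\frac{T\,\delta_i^2}{2\ln\lambda\;\Delta f(t_i/2,\lambda t_i)} . \tag{12}$$

If aging persists, $f$ approaches its limit as $t_w^{-a}$, and $\chi_4\sim t_w^b$, then

$$b\ge a . \tag{13}$$

If the entropy of the glass does not increase, $\Delta f$ is at most the drop in energy per particle. The energy exponent may then be used for $a$. The published fits for the LJ mixture are $a\approx0.14$ [17] and $b\approx0.35$ [4]. They come from molecular dynamics, and the second uses an overlap function, so the agreement is only a consistency check.

Conditions (11) and (13) cannot be improved under our hypotheses. *For every nondecreasing $G\ge1$ that satisfies Eq. (11), there is a reversible model with finite $h_0$ that ages persistently and has $\chi_4\le{\rm const}\cdot G(t_w)$.*

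To construct it, fix $1<\gamma<4$ and set $b_k=\min_{0\le j\le k}\gamma^{k-j}G(4^j)$. Then

$$1\le b_k\le G(4^k),\qquad b_k\le b_{k+1}\le\gamma b_k,\qquad\sum_k\frac1{b_k}\le\sum_k\sum_{j\le k}\frac{\gamma^{j-k}}{G(4^j)}<\infty .$$

For each level $j=0,\dots,J$, partition $N$ sites into blocks of size $\lceil b_j\rceil$. Here $N$ is a common multiple of the block sizes, and $J\to\infty$ with $N$. Each block carries an independent bit, initially 0, that is redrawn uniformly at rate $4^{-j}$. This dynamics is reversible, with $h_0=\ln2\sum_j1/b_j$.

Give each site a label $Z$, equal to the highest level at which its bit is 1, or $-1$ if there is none. Let $\bar C$ be the fraction of sites whose label is the same at the two times.

At time $u$, a bit of level $j$ equals 1 with probability at most $u4^{-j}$. If $u\ge4^j$, it equals 0 with probability less than $0.7$. Hence $Z(u)-\log_4u$ has exponential tails, uniformly for $1\le u\le4^J$. It follows that $C(u,\tau)\to0$ as $\tau/u\to\infty$, uniformly when both times are in this range.

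On the other hand, a label changes only when a bit of level at least $Z$ is redrawn, and this happens at rate at most $\tfrac43\,4^{-Z}$. So $C(u,\tau)\to1$ uniformly as $\tau/u\to0$. For large $\lambda$, the choice $t_0=1$, $\tau_i=\sqrt\lambda\,t_i$ therefore gives $\delta_i\ge1/3$.

Now let $4^k\le u<4^{k+1}$, with $k\le J$ and $\tau\le\sqrt\lambda\,u$. Let $\epsilon_j$ be the probability that a site's contribution to $\bar C$ changes when the history of its level-$j$ bit is resampled. The Efron–Stein inequality bounds a variance by half the sum of the mean squared changes caused by resampling each independent variable. Using Cauchy–Schwarz within each block, it gives $\chi_4\le\sum_jb_j\epsilon_j$.

For $j\le k$, a change requires all the bits of levels $j+1,\dots,k$ to be 0 at one of the two times, so $\epsilon_j\le2(0.7)^{k-j}$. For $j>k$, it requires a redraw in one of the two histories, so $\epsilon_j\le2(u+\tau)4^{-j}$. Since $\gamma<4$, we obtain $\chi_4\le{\rm const}\cdot b_k\le{\rm const}\cdot G(u)$, as claimed.

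For $G=t^a$ with $0<a<1$, take $\gamma=4^a$, so that $b_j=4^{aj}$. The relative entropy of a level-$j$ bit lies between $\tfrac12e^{-2t4^{-j}}$ and $e^{-2t4^{-j}}$. Summing over levels shows that $H(t)/N$ is of order $t^{-a}$, so equality holds in Eq. (13).

The assumption of finite $h_0$ cannot be dropped. Independent particles in the trap model [18] age with bounded $\chi_4$, but they have no normalizable equilibrium state.

So far the shift of age has been uniform. We next show that *local* shifts are soft as well. For this we specialize to Monte Carlo dynamics with bounded rates, and assign each single-particle move to the box that contains its midpoint. Then $\mathcal L=\sum_{\bf r}\mathcal L_{\bf r}$, each term is reversible, and each box produces entropy at rate $\sigma/M$. For $u<t_w$ define

$$R_u({\bf r}-{\bf r}')=\int(P_{t_w-u}\hat C_{\bf r})\,\mathcal L_{{\bf r}'}p_u\,d\pi .$$

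This is the response to a local reparametrization of time. If the clock of box ${\bf r}'$ runs faster by a factor $1+\varepsilon$ during $du$, then $\langle C_{\bf r}\rangle$ changes by $\varepsilon R_u\,du$ to first order. Because $\mathcal L$ commutes with $P_t$, the response obeys the Ward identity $\sum_{\bf r}R_u({\bf r})=C'/t_w$.

Assume $C'\ne0$, and define the range $\xi$ of the response by

$$\xi^2=\sup_{t_w/2\le u\le t_w}\frac{\sum_{\bf r}|{\bf r}|^2\,|R_u({\bf r})|}{|\sum_{\bf r}R_u({\bf r})|},$$

where $|{\bf r}|$ is the periodic distance. Let $S_4({\bf k})=n\sum_{\bf r}e^{i{\bf k}\cdot{\bf r}}\,{\rm Cov}(C_{\bf 0},C_{\bf r})$, and abbreviate $\Delta f=\Delta f(t_w/2,t_w)$. *Then*

$$S_4({\bf k})\ge\frac{T\,C'^{\,2}}{8\,\Delta f}\quad\text{for }|{\bf k}|\xi\le1,\qquad\quad{\rm Var}\,C_{\bf r}\ge\frac{T\,C'^{\,2}}{8\,n\,\Delta f}\,\min\Big(1,\frac\ell{11\xi}\Big)^3 . \tag{14}$$

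The proof uses a fluctuation-response inequality of the type found in Refs. [19,20], which we derive directly. Put $A=\sum_{\bf r}e^{i{\bf k}\cdot{\bf r}}C_{\bf r}$ and $g_u=P_{t_w-u}\hat A$. The mean $\int p_ug_u\,d\pi$ is constant, while

$$\frac d{du}\int p_u|g_u|^2\,d\pi=\int\bar p_u\,|\nabla g_u|^2\,dw .$$

Apply Eq. (6) to each $\mathcal L_{{\bf r}'}$ separately. Its left side is $|\tilde R_u({\bf k})|^2$ for every ${\bf r}'$, where the tilde denotes the Fourier transform. Summing over boxes and integrating over time gives

$$S_4({\bf k})\ge\frac N{M^2}\,{\rm Var}\,\hat A\ge2N\int_{t_w/2}^{t_w}\frac{|\tilde R_u({\bf k})|^2}{\sigma(u)}\,du .$$

For $|{\bf k}|\xi\le1$, the Ward identity and $1-\cos y\le y^2/2$ give $|\tilde R_u({\bf k})|\ge|C'|/(2t_w)$. We also have $\int\sigma\,du\le N\Delta f/T$. This is an equality for clipped densities, and it passes to the limit as an inequality by Fatou's lemma. By Cauchy–Schwarz, $\int du/\sigma\ge Tt_w^2/(4N\Delta f)$, which proves the first bound in Eq. (14).

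For the second bound, note that $n\,{\rm Var}\,C_{\bf r}$ is the average of $S_4\ge0$ over the $M$ allowed wavevectors. Those whose three components are all at most $1/(\sqrt3\,\xi)$ in magnitude satisfy $|{\bf k}|\xi\le1$. They make up a fraction at least $\min(1,\ell/11\xi)^3$ of the total, since $2\pi\sqrt3<11$. This completes the proof.

The variance in Eq. (14) is the second moment measured in Ref. [1]. It cannot exceed 1. So if $|C'|$ stays bounded away from zero while $\Delta f\to0$, the length $\xi$ must grow at least as $\Delta f^{-1/3}$.

Our last result involves the whole distribution $\rho(C_{\bf r})$. It covers two cases left out so far. One is arbitrarily slow aging, such as scaling with $\ln t/\ln t_w$, which has been proposed for the LJ mixture [21]. The other is molecular dynamics in which all velocities are redrawn from the Maxwell distribution at regular intervals, as in Ref. [17]. Newtonian motion is time reversible and preserves the canonical measure, so the positions at the redraws form a reversible Markov chain in discrete time.

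At age $t_w$ and lag $\tau$, define

$$\Lambda(\eta)=\ln\langle e^{\eta(C_{\bf r}-C)}\rangle,\qquad\Lambda^*(y)=\sup_\eta\,[\eta y-\Lambda(\eta)].$$

Both are determined by $\rho(C_{\bf r})$. Let $K\ge1$ be the smallest number such that

$$\ln\Big\langle e^{\eta\sum_{\bf r}(C_{\bf r}-C)}\Big\rangle\le\frac MK\,\Lambda(K\eta)\quad\text{for all real }\eta . \tag{15}$$

Like $K_2$, the number $K$ counts correlated boxes, but it is sensitive to the tails. Expanding in $\eta$ gives $K\ge K_2$. If the boxes can be split into $K_0$ classes of equal size, each made of mutually independent boxes, then Hölder's inequality gives $K\le K_0$, as in Ref. [22]. In particular $K\le M$, so $K$ always exists.

*For any earlier age $s<t_w$, set $y=C(s,\tau)-C(t_w,\tau)$. Then*

$$nK\,\frac{\Delta f(s,t_w)}T\;\ge\;\Lambda^*(y)\;\ge\;\frac{y^2}2 . \tag{16}$$

*In discrete time this holds whenever $t_w-s$ is an even number of steps.*

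The proof starts from an inequality of Shiraishi and Saito [23]: the relative entropy $D$ of the state at age $s$ with respect to the state at age $t_w$ is at most $H(s)-H(u)$, where $u=(s+t_w)/2$. To check it in our setting, consider the two pair distributions

$$p_s(x)\,\pi(dx)P_{u-s}(x,dx')\qquad\text{and}\qquad p_u(x')\,\pi(dx)P_{u-s}(x,dx').$$

Their relative entropy is $H(s)-H(u)$. By detailed balance, their $x$ marginals are $p_s\pi$ and $p_{t_w}\pi$. Passing to marginals cannot increase relative entropy, so $D\le H(s)-H(u)\le N\Delta f(s,t_w)/T$.

Trajectories started at the two ages have the same relative entropy $D$, because they follow the same dynamics. The Gibbs variational inequality and Eq. (15) then give $\eta My\le D+(M/K)\Lambda(K\eta)$. Optimizing over $\eta$ proves the first inequality in Eq. (16). The second follows from Hoeffding's bound $\Lambda(\eta)\le\eta^2/2$, which holds because $|C_{\bf r}|\le1$.

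Summing Eq. (16) over disjoint age intervals of any lengths gives $\sum_iy_i^2/K_i\le2nh_0$. So if the correlation keeps changing by a fixed amount, however slowly, $K$ is unbounded as $N$ and then $t_w$ grow. In particular, the local correlations cannot have a bounded range of dependence.

In summary, a soft age mode follows from detailed balance and a finite free energy per particle. Specifically: i) all observables share one age fluctuation, whose mass obeys the sharp sum rule (4); ii) fluctuations with a finite, age-independent peak susceptibility cannot accompany persistent aging; iii) a nondecreasing upper bound on $\chi_4$ is compatible with persistent aging if and only if Eq. (11) holds, and power laws obey the optimal relation $b\ge a$; iv) the width and the tails of $\rho(C_{\bf r})$ are tied, through Eqs. (14) and (16), to a correlation volume that grows at least as the inverse of the free energy released.

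These results have limits. We have not shown that the LJ mixture ages forever. If its aging is interrupted, the finite-time inequalities (9), (12), (14) and (16) describe the interval during which it lasts. The soft mode is a shift of age at fixed lags, and we have not proved invariance under all reparametrizations, or that this mode dominates the fluctuations. For inertial dynamics we have proved only Eq. (16). Finally, our bounds allow a collapse of $\rho(C_{\bf r})$ at one box size, or at a box size that grows with the correlation length [5].

The quantities $\delta_i$ and $\chi_i$ can be obtained from particle positions alone. For a colloidal glass with reversible Brownian dynamics, Eq. (9) therefore turns confocal microscopy data into a lower bound on the free energy dissipated during aging. Conversely, where that free energy can be estimated by calorimetry, Eq. (12) gives a lower bound on the dynamical heterogeneity without any spatial resolution.

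---

[1] H. E. Castillo and A. Parsaeian, Nat. Phys. **3**, 26 (2007); arXiv:cond-mat/0610857.

[2] C. Chamon, M. P. Kennett, H. E. Castillo and L. F. Cugliandolo, Phys. Rev. Lett. **89**, 217201 (2002).

[3] H. E. Castillo, C. Chamon, L. F. Cugliandolo and M. P. Kennett, Phys. Rev. Lett. **88**, 237201 (2002).

[4] A. Parsaeian and H. E. Castillo, arXiv:cond-mat/0610789.

[5] L. D. C. Jaubert, C. Chamon, L. F. Cugliandolo and M. Picco, arXiv:cond-mat/0701116.

[6] K. E. Avila, H. E. Castillo and A. Parsaeian, arXiv:1007.0520.

[7] F. Ghimenti, L. Berthier, J. Kurchan and F. van Wijland, Proc. Natl. Acad. Sci. USA **123**, e2520818123 (2026).

[8] L. Berthier *et al.*, Science **310**, 1797 (2005).

[9] A. Lefèvre, arXiv:0910.0397.

[10] L. F. Cugliandolo, D. S. Dean and J. Kurchan, Phys. Rev. Lett. **79**, 2168 (1997).

[11] T. Koyuk and U. Seifert, Phys. Rev. Lett. **125**, 260604 (2020).

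[12] T. Nishiyama and Y. Hasegawa, arXiv:2504.04790.

[13] S. Ito and A. Dechant, Phys. Rev. X **10**, 021056 (2020).

[14] A. Pazy, *Semigroups of Linear Operators and Applications to Partial Differential Equations* (Springer, 1983), Sec. 1.8.

[15] A. Widmer-Cooper, P. Harrowell and H. Fynewever, Phys. Rev. Lett. **93**, 135701 (2004).

[16] L. Berthier and R. L. Jack, Phys. Rev. E **76**, 041509 (2007).

[17] W. Kob and J.-L. Barrat, Phys. Rev. Lett. **78**, 4581 (1997); arXiv:cond-mat/9905248.

[18] J.-P. Bouchaud, J. Phys. I France **2**, 1705 (1992).

[19] E. Kwon, H.-M. Chun, H. Park and J. S. Lee, Phys. Rev. Lett. **135**, 097101 (2025).

[20] T. Aslyamov and M. Esposito, arXiv:2604.24626; T. Van Vu, V. T. Vo, R. Bao and K. Saito, arXiv:2611.26267.

[21] U. Müssel and H. Rieger, Phys. Rev. Lett. **81**, 930 (1998).

[22] S. Janson, Random Struct. Algorithms **24**, 234 (2004).

[23] N. Shiraishi and K. Saito, Phys. Rev. Lett. **123**, 110603 (2019).
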